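\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rker}{RKer}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\lad}{\triangleright}
\newcommand{\rad}{\triangleleft}

\title{Invariant subalgebras and subspaces of free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
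Chirvasitu proved that the quotient $P$ of a free unitary quantum group by its center is simple: the adjoint actions preserve no Hopf $*$-subalgebra except $\bC$ and $P$. We prove the same for arbitrary unital $C^*$-subalgebras and von Neumann subalgebras of the reduced completions of $P$, with no hypothesis involving the comultiplication. In the Kac case the multiplication can be dropped too: the two adjoint actions are jointly irreducible on $L^2(P)\ominus\bC$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The algebra $B$ of representative functions on a compact quantum group (a CQG algebra) acts on itself by conjugation in two ways,
\[
a\lad x=a_1xS(a_2),\qquad x\rad a=S(a_1)xa_2 .
\]
Normal quantum subgroups in the sense of Wang \cite{Wa09} correspond to the CQG subalgebras preserved by these adjoint actions. The quantum group is called simple if the only such subalgebras are $\bC$ and $B$.

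Let $A_u(Q)$ be the free unitary quantum group \cite{VW} attached to a positive invertible $n\times n$ matrix $Q$, $n\ge2$, and let $P_u(Q)\subset A_u(Q)$ be its quotient by the central circle. Chirvasitu \cite{Ch1} proved that $P_u(Q)$ is simple. He then obtained simplicity modulo the center for all quantum groups with free fusion semiring, and for most free products \cite{Ch2}. The CQG subalgebras of $A_u(Q)$ have since been classified by Freslon and Weber \cite{FW} and by Hoshino and Kitamura \cite{HK}. All these results concern subalgebras that are also subcoalgebras, and hence are determined by a set of irreducible representations.

For discrete groups this hypothesis is often superfluous. Conjugation-invariant subalgebras of $L(\Gamma)$ come from normal subgroups when $\Gamma$ is a suitable higher rank lattice \cite{KP} or negatively curved group \cite{AJ,CDS}, and there are $C^*$-algebraic versions \cite{AJ2}. Amrutam, Klisse and Pagliero \cite{AKP} recently proved this \emph{invariant subalgebra rigidity} for all mixed identity-free groups, and its $C^*$-version for inner $C^*$-selfless groups. We know of no earlier result of this kind for free quantum groups. Our first theorem provides one. Write $B_{01}$ and $B_{10}$ for the subalgebras of $A_u(Q)$ generated by the $u_{ij}u_{kl}^*$ and by the $u_{ij}^*u_{kl}$ respectively.

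\begin{theoremN}
Let $B$ be a CQG subalgebra of $A_u(Q)$ other than $B_{01}$ and $B_{10}$. Let $N$ be a unital $C^*$-subalgebra of $C^*_r(B)$, or a von Neumann subalgebra of $L^\infty(B)$, invariant under the left adjoint action. Then $N$ is the algebra of functions on the coset space of a unique quantum subgroup. If $B\subseteq P_u(Q)$ and $N$ is invariant under both adjoint actions, then $N$ is $\bC$ or the whole algebra.
\end{theoremN}

The theorem of \cite{Ch1} is the special case where $B=P_u(Q)$ and $N$ is assumed to be the closure of a CQG subalgebra. We assume neither compatibility with the comultiplication nor the existence of a conditional expectation onto $N$, and $Q$ is arbitrary. The first assertion also holds for all free products except the infinite dihedral group. It does not follow from freeness of the fusion semiring, since it fails for $SO(3)$.

When the Haar state is a trace, $N$ does not even have to be an algebra.

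\begin{theoremN}
The only closed subspaces of $L^2(P_u(I_n))$ invariant under both adjoint actions are $0$, $\bC1$, $(\bC1)^\perp$ and the whole space.
\end{theoremN}

This has no counterpart for free groups, where each conjugacy class spans an invariant subspace. We also determine the invariant subspaces of $L^2(A_u(I_n))$. For earlier work on a single adjoint representation, see \cite{Ba,FV}.

Section~\ref{se.prel} fixes notation and collects the facts we quote. Both theorems are proved in Section~\ref{se.main}, where we indicate the origin of each technique as it is used.

\section{Preliminaries}\label{se.prel}

Our general reference is \cite{NT}. A CQG algebra $B$ is a Hopf $*$-algebra spanned by the coefficients of its finite-dimensional unitary corepresentations. We write $\Delta(a)=a_1\otimes a_2$, and use one letter for a comodule and for a unitary matrix of its coefficients. A \emph{simple} is an isomorphism class of simple comodules, $e$ is the trivial one, and $\bar z$ is the dual of $z$.

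Let $C_z$ be the coefficient coalgebra of $z$. Products of subspaces always mean linear spans, so that
\[
B=\bigoplus_z C_z,\qquad C_xC_y=\sum_{z\subseteq x\otimes y}C_z,\qquad C_z^*=S(C_z)=C_{\bar z}.
\]
For sets $X,Y$ of simples we put $C_X=\bigoplus_{z\in X}C_z$, and $X\otimes Y$ denotes the set of simple summands of the $x\otimes y$ with $x\in X$, $y\in Y$. A \emph{left coideal} is a subspace $K$ with $\Delta(K)\subseteq B\otimes K$; it is the sum of the spaces $K\cap C_z$.

\subsection{Free unitary groups}\label{subse.free}

The algebra $A=A_u(Q)$ is universally generated by the entries of an $n\times n$ matrix $u$ such that $u$ and $Q^{1/2}(u_{ij}^*)Q^{-1/2}$ are unitary. Banica \cite{Ba} showed that its simples are the words in two letters $0=u$ and $1=\bar u$. The dual of a word is obtained by reversing it and exchanging the letters, and
\begin{equation}\label{eq.fusion}
x\otimes y=\bigoplus_{x=ag,\ y=\bar gb}ab .
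\end{equation}
In particular, if $y$ begins with the last letter of $x$, then $x\otimes y=xy$ and multiplication $C_x\otimes C_y\to C_{xy}$ is bijective.

The \emph{type} of a non-empty word is its first letter followed by its last letter. The length of $z$ is $|z|$, and $\deg z$ is the number of $0$'s minus the number of $1$'s. The degree gives a grading $A=\bigoplus_{k\in\bZ}A_k$, and $P=P_u(Q)$ is $A_0$ \cite{Ch1}. We say that a CQG subalgebra contains the word $z$ if it contains $C_z$.

We use the classification of \cite{FW} in the form given in \cite[Main Theorem]{HK}. For each CQG subalgebra of $A$ there are a subgroup $\Gamma\le\bZ$ and an interval $J\subseteq \bZ$, with $\Gamma\subseteq J=J+\Gamma$, such that its words are exactly those whose degree lies in $\Gamma$ and all of whose prefixes have degree in $J$. The algebras $B_{01}$ and $B_{10}$ correspond to $J=\{0,1\}$ and $J=\{-1,0\}$.

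\subsection{Normal quantum subgroups and adjoint actions}\label{subse.normal}

A subspace is \emph{left invariant} if it is stable under $B\lad{}$, and \emph{bi-invariant} if it is also stable under ${}\rad B$. The Hopf algebra axioms give
\begin{gather}
ab=(a_1\lad b)a_2=a_1\lad\bigl(bS^2(a_2)\bigr),\label{eq.rot}\\
\Delta(a\lad b)=a_1b_1S(a_3)\otimes (a_2\lad b_2).\label{eq.yd}
\end{gather}
For a unitary corepresentation $v$, the injective $*$-homomorphism
\[
\alpha_v(x)=v(1\otimes x)v^*
\]
has matrix entries $v_{ij}\lad x=\sum_kv_{ik}xv_{jk}^*$. The operators of the right adjoint action are those of the left adjoint action of the co-opposite CQG algebra $B^{\rm cop}$. That algebra has the same product, involution, Haar state and subspaces $C_z$ as $B$.

A quantum subgroup is a surjection $\pi:B\to H$ of CQG algebras, two being identified if they have the same kernel. Its coset space
\[
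\rker(\pi)=\{a\in B: a_1\otimes\pi(a_2)=a\otimes1\}
\]
is a left invariant $*$-subalgebra and a left coideal. The quantum subgroup is normal exactly when $\rker(\pi)$ is a CQG subalgebra, and $\rker(\pi)$ is then bi-invariant \cite{Wa09,Ch1}.

\subsection{Completions}\label{subse.compl}

Let $h$ be the Haar state and $\|x\|_2=h(x^*x)^{1/2}$. The GNS construction gives
\[
B\subseteq C_r^*(B)\subseteq L^\infty(B)\subseteq L^2(B).
\]
The $C_z$ are mutually orthogonal, and $\xi_z$ denotes the component of $\xi\in L^2(B)$ in $C_z$. Right multiplication by $b\in B$ is bounded on $L^2(B)$; call its norm $\varrho(b)$. The adjoint actions thus extend continuously to all three completions.

Throughout, $M$ is either $C_r^*(B)$ with the norm topology or $L^\infty(B)$ with the weak$^*$ topology. A \emph{closed subalgebra} is a closed unital $*$-subalgebra of $M$. To treat both cases together, put $\nu(x)=\|x\|$ in the first and $\nu(x)=\|x\|_2$ in the second. A norm-bounded net that converges for $\nu$ to an element of $M$ converges to it in $M$.

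For a quantum subgroup $\pi:B\to H$, the map $E_\pi=(\id\otimes h_H\pi)\Delta$ preserves each $C_z$. It extends to a continuous $h$-preserving conditional expectation of $M$ onto $\overline{\rker(\pi)}$; see \cite{To}. This closure determines $\pi$, because $h_H\pi=\varepsilon E_\pi$ on $B$ and $\ker\pi=\{a:h_H\pi(a^*a)=0\}$.

We write each unitary corepresentation $v$ in a basis in which its Woronowicz matrix is $\rho_v=\mathrm{diag}(\lambda_i)$, and put $d_v=\Tr\rho_v=\Tr\rho_v^{-1}$. Then, by \cite[Chapter 1]{NT},
\begin{align}
h(xv_{ik}^*)&=\lambda_i\lambda_k\,h(v_{ik}^*x),\qquad h(v_{ik}x)=\lambda_i\lambda_k\,h(xv_{ik})&&(x\in M),\label{eq.mod}\\
h(v_{ik}^*v_{jl})&=\delta_{ij}\delta_{kl}\,\lambda_i^{-1}/d_v&&(v\text{ simple}).\label{eq.orth}
\end{align}
The states $\phi_v=\Tr(\rho_v\,\cdot)/d_v$ and $\psi_v=\Tr(\rho_v^{-1}\,\cdot)/d_v$ are multiplicative under tensor products. Applying \eqref{eq.mod} to $Z=e_{kl}\otimes x$ gives, for all matrices $Z$ over $M$,
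\begin{equation}\label{eq.state}
(\psi_v\otimes h)(vZv^*)=(\phi_v\otimes h)(Z).
\end{equation}

\section{Statements and proofs}\label{se.main}

Here are the full forms of the two results.

\begin{theorem}\label{th.alg}
Let $B$ be either
\begin{itemize}
\item[(a)] a CQG subalgebra of $A_u(Q)$ other than $B_{01}$ and $B_{10}$, or
\item[(b)] a free product of two non-trivial CQG algebras, not both two-dimensional.
\end{itemize}
Let $M$ be $C^*_r(B)$ or $L^\infty(B)$. Then $\pi\mapsto\overline{\rker(\pi)}$ is a bijection from the quantum subgroups onto the left invariant closed subalgebras of $M$, and the normal quantum subgroups correspond to the bi-invariant subalgebras. If in case (a) we have $B\subseteq P_u(Q)$, the only bi-invariant closed subalgebras are $\bC$ and $M$.
\end{theorem}

\begin{theorem}\label{th.space}
Let $Q=I_n$ and let $B$ be a CQG subalgebra with $P\subseteq B\subseteq A$. Let $\cH_k\subset L^2(A)$ be the closed span of the $C_z$ with $z\ne e$ and $\deg z=k$. Under the two adjoint actions of $B$ together, $\bC1$ and the spaces $\cH_k$ contained in $L^2(B)$ are irreducible and pairwise inequivalent. Hence the bi-invariant closed subspaces of $L^2(B)$ are the direct sums of some of these spaces.
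\end{theorem}

We start with Theorem~\ref{th.alg}. The first lemma reduces it to a statement about Fourier components. It is a version of the known characterization of coideals of quotient type (compare \cite{To}), and we include a proof.

\begin{lemma}\label{lem.coideal}
Let $B$ be any CQG algebra and $N\subseteq M$ a left invariant closed subalgebra. Suppose that some left coideal $K\subseteq N\cap B$ contains all components $x_z$ of all $x\in N$. Then $K=N\cap B=\rker(\pi)$ for a quantum subgroup $\pi$, and $N=\overline K$.
\end{lemma}

\begin{proof}
Clearly $K=N\cap B$, so $K$ is a left invariant $*$-subalgebra. Put $K^+=K\cap\ker\varepsilon$. By \eqref{eq.rot} we have $BK^+\subseteq K^+B$, and taking adjoints gives equality. So $I=BK^+$ is a $*$-ideal. For $c\in K^+$ we have $\Delta(c)\in c\otimes1+B\otimes K^+$, and the antipode axiom then gives $S(c)\in I$. Thus $\pi:B\to B/I$ is a quantum subgroup with $K\subseteq\rker(\pi)$.

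For a simple $v$, the space $K\cap C_v$ is spanned by the elements $\sum_kv_{ik}c_k$, where $i$ is arbitrary and the vector $(c_k)$ runs through some subspace. By \eqref{eq.orth} its orthogonal complement in $C_v$ has the same form. Hence the orthogonal projection $E:B\to K$ is left colinear: $E(a)=a_1\,\varepsilon E(a_2)$. It is also left $K$-linear, since $K$ is a $*$-algebra. So $\varepsilon E$ vanishes on $K^+B=I$, and therefore $E(a)=a$ for $a\in\rker(\pi)$. This proves $K=\rker(\pi)$.

Finally, any $x\in N$ has the same components as $E_\pi(x)$, so $x=E_\pi(x)\in\overline K$.
\end{proof}

The following condition on fusion rules will let us extract components.

\begin{definition}\label{def.pp}
Two disjoint non-empty sets $D,D'$ of non-trivial simples form a \emph{ping-pong pair} if the following conditions hold, and also hold with $D$ and $D'$ exchanged.
\begin{itemize}
\item[(P1)] For each finite set $F$ of simples there is a simple $p$ such that $p\otimes F\otimes\bar p$ and $\bar p\otimes F\otimes p$ lie in $D\cup\{e\}$.
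\item[(P2)] For $i\ge1$ there are simples $r_i$, sets of simples $D_i$, and pairwise disjoint sets $E_i$ of non-trivial simples, such that
\[
r_i\otimes D\otimes\bar r_i\subseteq D_i,\qquad D_i\otimes D'\otimes D_i\subseteq D_i,\qquad D_i\otimes y\subseteq E_i\ \text{ for all simples } y\notin E_i .
\]
\item[(P3)] There is a simple $t$ with $t\otimes D\otimes\bar t\subseteq D'$.
\end{itemize}
\end{definition}

The use of alternating words in the next lemma goes back to Banica's proof that $C^*_r(A)$ is a simple $C^*$-algebra \cite{Ba}.

\begin{lemma}\label{lem.pp}
A ping-pong pair exists for each CQG subalgebra of $A$ containing $01$ and $10$, and for each free product as in Theorem~\ref{th.alg}(b). In the first case one can take the words of type $01$ and of type $10$, with $p$ in (P1) a large power of $01$ and of $10$ respectively.
\end{lemma}

\begin{proof}
By symmetry we treat one ordering of the pair. In both cases $D_i$ will be $\{r_iz\bar r_i:z\in D\}$, and $E_i$ will be the set of words beginning with $r_i$. Let $\ell$ bound the lengths of the words in $F$.

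In the first case, let $D$ consist of the words of type $01$, and take $t=10$ and $r_i=(01)^i10$. No $r_i$ is a prefix of another, so the $E_i$ are disjoint. The tensor products in (P3) and in the first two inclusions of (P2) are concatenations. The third inclusion holds because a word not beginning with $r_i$ cannot cancel all of $\bar r_i$.

For (P1) take $p=\bar p=(01)^m$ with $m>\ell$. Suppose that a summand $y$ of $\bar p\otimes z\otimes p$, with $|z|\le\ell$, begins with $1$. Then $p\otimes y=py$ is simple, and by Frobenius reciprocity it is a summand of $z\otimes p$. Consequently
\begin{equation}\label{eq.tail}
1\le|y|\le\ell,\quad\text{and}\quad py\text{ ends with the last $|p|-\ell$ letters of }p .
\end{equation}
This is impossible, because the last $|y|+1$ letters of $py$ begin with $11$. So each non-empty summand begins with $0$. Applying this to $\bar z$ and taking duals shows that it ends with $1$.

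For a free product, the simples are the words whose letters are non-trivial simples taken alternately from the two factors \cite{Wa95}. Tensoring is concatenation when the adjacent letters come from different factors. Otherwise $xa\otimes by$ is a sum of words $xcy$ with $e\neq c\subseteq a\otimes b$, together with $x\otimes y$ if $b=\bar a$. Let $D$ and $D'$ consist of the words that begin and end in the first and in the second factor respectively, and let $t$ be a letter from the second factor.

If a CQG algebra has just one non-trivial simple, its dimension $d$ satisfies $d^2\equiv1\pmod d$, so the algebra is two-dimensional. We therefore have at least three letters, and can fix a letter $c$ that is not the only one in its factor. Let $r_i$ begin in the first factor, end in the second, and contain $c$ exactly once, at different positions for different $i$. Then (P2) and (P3) follow as before.

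For (P1), let $p\in D$ contain $c$ exactly once, with more than $\ell$ letters on either side. A summand $y$ of $\bar p\otimes z\otimes p$ beginning in the second factor again satisfies \eqref{eq.tail}, which forces a second occurrence of $c$ in $p$. Duality deals with the last letter of $y$. The same argument applies with $\bar p$ in place of $p$.
\end{proof}

We now approximate the Haar state using only multiplication by elements of $N$. The strategy of extracting Fourier coefficients by means of nearly free conjugates is used for groups in \cite{AKP}, and the norm estimate below is that of Powers \cite{Po}. A new difficulty arises when $h$ is not a trace: conjugates of a mean zero element need not have mean zero. Averaging then produces a map $\Lambda_F$, of the kind studied in the theory of Poisson boundaries \cite{INT}, instead of $h$. We recover $h$ by composing two such maps.

Call a map $M\to M$ \emph{$N$-elementary} if it is a finite sum $y\mapsto\sum_la_lyb_l$ with $a_l,b_l\in N$.

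\begin{proposition}\label{prop.avg}
Suppose that $B$ has a ping-pong pair, and let $N\ne\bC$ be a left invariant closed subalgebra of $M$. There is a uniformly bounded net of $N$-elementary maps $R$ such that $\nu(R(y)-h(y)1)\to0$ for every $y\in M$.
\end{proposition}

\begin{proof}
Let $F$ run over the finite sets of simples containing $e$, directed by inclusion, and let $m$ be the cardinality of $F$. There are infinitely many simples by (P2), so $m\to\infty$. Let $s$ and $p$ be given by (P1) for $(F,D)$ and $(F,D')$ respectively, and put $w_i=p\otimes r_i\otimes s$. For $x',y,x\in M$ define
\begin{gather*}
\eta(x)=(\id\otimes h)\alpha_s(x),\qquad c_F(x',x)=\psi_s\bigl(\eta(x')\eta(x)\bigr),\\
\theta(y)=(\id\otimes h)\bigl(p^*(1\otimes y)p\bigr),\qquad
\Lambda_F(y)=(\psi_p\otimes\id)\bigl(p(\theta(y)\otimes1)p^*\bigr),\\
T_F(x',y,x)=\frac1m\sum_{i=1}^m(\psi_{w_i}\otimes\id)\bigl(\alpha_{w_i}(x')(1\otimes y)\alpha_{w_i}(x)\bigr).
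\end{gather*}

\emph{Step 1: the auxiliary maps.} The maps $\eta$, $\theta$ and $\Lambda_F$ are unital and completely positive. By \eqref{eq.state}, $\psi_s\eta=h$ and $h\Lambda_F=\phi_p\theta=h$. So $\Lambda_F$ is contractive for both $\|\cdot\|$ and $\|\cdot\|_2$.

By \eqref{eq.mod}, $\eta(x)$ depends only on the orthogonal projection $x_0$ of $x$ onto $C_{\bar s}C_s\subseteq\bC+C_D$. The Schwarz inequality gives $0\le c_F(x^*,x)\le\|x_0\|_2^2$, so
\begin{equation}\label{eq.gap}
h(x^*x)-c_F(x^*,x)\ge\operatorname{dist}_{L^2}(x,\bC+C_D)^2 .
\end{equation}
Likewise $\Lambda_F(y)$ depends only on the projection of $y$ onto $C_pC_{\bar p}\subseteq\bC+C_{D'}$, and it lies in that space. Let $\Lambda'_G$ denote the maps obtained by exchanging $D$ and $D'$. Since $D\cap D'=\emptyset$,
\begin{equation}\label{eq.comp}
\Lambda'_G\Lambda_F(y)=h(y)1\qquad\text{for all }F,G.
\end{equation}

\emph{Step 2: an estimate on $B$.} Put
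\[
\mathcal E_F(x',y,x)=T_F(x',y,x)-c_F(x',x)\,y-\bigl(h(x'x)-c_F(x',x)\bigr)\Lambda_F(y).
\]
We claim that $\|\mathcal E_F(x',y,x)\|\to0$ for $x',y,x\in B$. Take $F$ so large that $x',y,x,x'x\in C_F$. By (P1) and (P2),
\[
p^*(1\otimes y)p=\theta(y)\otimes1+Y,\qquad
\alpha_{r_i\otimes s}(x)=(1\otimes\eta(x))\otimes1+X_i,
\]
where $Y$ has entries in $C_{D'}$ and $X_i$ has entries in $C_{D_i}$. The second formula also applies to $x'$ and to $x'x$.

Number the legs so that $1$ belongs to $p$, $2$ to $r_i\otimes s$, and $3$ to $M$. Then $T_F(x',y,x)=(\psi_p\otimes\id)(pZp^*)$, where $Z=\frac1m\sum_iZ_i$ and
\begin{align*}
Z_i&=(\id\otimes\psi_{r_i\otimes s}\otimes\id)
\Bigl(\alpha_{r_i\otimes s}(x')_{23}\,(\theta(y)\otimes1+Y)_{13}\,\alpha_{r_i\otimes s}(x)_{23}\Bigr)\\
&=\theta(y)\otimes\bigl(h(x'x)1+a_i\bigr)+c_F(x',x)Y+Y(1\otimes b_i)+(1\otimes b'_i)Y+Y_i .
\end{align*}
Here $a_i,b_i,b_i'\in C_{D_i}$, and $Y_i$ has entries in $C_{D_i}C_{D'}C_{D_i}\subseteq C_{D_i}$. The norms of these elements, and of $Y$ and $\theta(y)$, are bounded in terms of $\|x'\|,\|y\|,\|x\|$ alone.

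Let $V_1,\dots,V_m$ be matrices of a common size, $V_i$ with entries in $C_{D_i}$. Let $q_i$ be the projection onto the closure of $C_{E_i}$ in $L^2(B)$, amplified to that size. By (P2) we have $V_i=q_iV_i+(1-q_i)V_iq_i$. The $q_i$ are mutually orthogonal, so $\|\sum_iV_i\|\le2\sqrt m\max_i\|V_i\|$. Applying this to $a_i$, $b_i$, $b_i'$ and $Y_i$ gives
\[
Z=c_F(x',x)\,p^*(1\otimes y)p+\bigl(h(x'x)-c_F(x',x)\bigr)\,\theta(y)\otimes1+O(m^{-1/2})
\]
in norm, which proves the claim.

\emph{Step 3: $\nu(\mathcal E_F(x',y,x))\to0$ for all $x',y,x\in M$.} For $C^*_r(B)$ this follows by density, since the trilinear maps $\mathcal E_F$ have norm at most $4$.

For $L^\infty(B)$, let $w=w_i$ and give the matrices over $M$ the $2$-norm of $\psi_w\otimes h$. The slice map $\psi_w\otimes\id$ is contractive for $2$-norms. By \eqref{eq.state}, both $y\mapsto1\otimes y$ and $\alpha_w$ are isometric for $2$-norms. For the same reason, if $b\in B$, right multiplication by $1\otimes b$ or by $\alpha_w(b)$ has norm at most $\varrho(b)$. So for $b,b',b''\in B$,
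\begin{multline*}
\|T_F(x',y,x)-T_F(b'',b',b)\|_2\\
\le\|x'\|\,\|y\|\,\|x-b\|_2+\|x'\|\,\varrho(b)\,\|y-b'\|_2+\varrho(b')\varrho(b)\,\|x'-b''\|_2 .
\end{multline*}
The remaining part of $\mathcal E_F$ is trilinear, with $2$-norm at most $3\|x'^*\|_2\|y\|_2\|x\|_2$. Choose $b$, then $b'$, then $b''$, sufficiently close to $x$, $y$, $x'$ in the strong$^*$ topology. This makes $\|\mathcal E_F(x',y,x)-\mathcal E_F(b'',b',b)\|_2$ as small as we wish, uniformly in $F$, and Step 2 applies.

\emph{Step 4: conclusion.} Some $x\in N$ lies outside the $L^2$-closure of $\bC+C_D$. Indeed, take a non-zero element of $N\cap\ker h$. If it lies in the closure of $C_D$, then by (P3) any non-zero entry of its image under $\alpha_t$ will do. Fix such an $x$ and put
\[
R_F(y)=\frac{T_F(x^*,y,x)-c_F(x^*,x)\,y}{h(x^*x)-c_F(x^*,x)} .
\]
These maps are $N$-elementary because $N$ is left invariant. By \eqref{eq.gap} and Step 3, they are uniformly bounded and $\nu(R_F(y)-\Lambda_F(y))\to0$ for all $y\in M$. Exchanging $D$ and $D'$ gives maps $R'_G$ related in the same way to $\Lambda'_G$. By \eqref{eq.comp},
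\[
\limsup_G\ \nu\bigl(R'_GR_F(y)-h(y)1\bigr)\le\nu\bigl(R_F(y)-\Lambda_F(y)\bigr).
\]
Choosing first $F$ and then $G$, we approximate $h$ by $R'_GR_F$ on any finite subset of $M$.
\end{proof}

Lemma~\ref{lem.pp} does not cover every non-trivial $B$ in Theorem~\ref{th.alg}(a). Up to exchanging the letters, which preserves \eqref{eq.fusion}, the remaining ones have $\min J=0$ and $2\in J$ in the notation of \S\ref{subse.free}. Call them \emph{one-sided}. They lie in $P$ and contain $01$ and $0011$.

For a CQG subalgebra $K$ containing $01$, put $\widetilde K=C_1KC_0$. This is a CQG subalgebra because $C_0C_1\subseteq K$, and it contains $10$. If $B$ is one-sided, then $\widetilde B\subseteq P$ also contains $01\subseteq1\otimes0011\otimes0$, so Lemma~\ref{lem.pp} applies to $\widetilde B$. Moreover $\widetilde BC_1\subseteq C_1B$, so
\begin{equation}\label{eq.transfer}
B\lad V\subseteq V\quad\Longrightarrow\quad\widetilde B\lad(C_1\lad V)\subseteq C_1\lad V .
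\end{equation}

The next lemma is the purely Hopf-algebraic part of the argument. For $B=P$ and $B=A$ it is in \cite{Ch1}, whose conjugation argument we reuse; see also \cite{Ch2}.

\begin{lemma}\label{lem.normal}
If $\bC\ne K\subseteq B\subseteq A$ are CQG subalgebras and $B\lad K\subseteq K$, then $K\supseteq B\cap P$.
\end{lemma}

\begin{proof}
By \S\ref{subse.free}, $K$ contains $01$ or $10$. This settles the cases $B=B_{01}$ and $B=B_{10}$.

Suppose that $B$ contains $01$ and $10$. If $w$ is a word of $B$, $z$ is a word of $K$, and $w\otimes z\otimes\bar w$ is simple, then $K$ contains $wz\bar w$, because $\alpha_w$ is injective. So $K$ contains $100110$ if it contains $01$, and $011001$ if it contains $10$. By \S\ref{subse.free}, the words of $K$ are closed under passing to prefixes of degree $0$. Hence $K$ contains both $01$ and $10$. Given a non-empty word $w$ of $B\cap P$, let $z\in\{01,10\}$ begin with the last letter of $w$. Then $K$ contains $wz\bar w$, and therefore $w$.

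Finally, let $B$ be one-sided, so that $K$ contains $01$. By \eqref{eq.rot}, $\widetilde K\subseteq C_1\lad(KC_0C_1)=C_1\lad K\subseteq\widetilde K$. Then \eqref{eq.transfer} and the previous case give $\widetilde K=\widetilde B$. Thus $B\subseteq C_0\widetilde BC_1=C_0\widetilde KC_1\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.alg}]
The map is well defined and injective by \S\ref{subse.normal} and \S\ref{subse.compl}. For surjectivity we verify the hypothesis of Lemma~\ref{lem.coideal} for a left invariant closed subalgebra $N$. We may assume $N\ne\bC$.

Suppose first that $B$ has a ping-pong pair. Let $x\in N$, let $v$ be simple, and let $R(y)=\sum_la_lyb_l$ be $N$-elementary. Then
\[
\sum_kv_{ik}R(v_{jk}^*x)=\sum_l(v_{ij}\lad a_l)\,x\,b_l\in N .
\]
By Proposition~\ref{prop.avg}, $N$ contains $\sum_kv_{ik}h(v_{jk}^*x)$ for all $i,j$. As $x,v,i,j$ vary, these elements span a left coideal. It contains $x_v=d_v\sum_{j,k}\lambda_jv_{jk}h(v_{jk}^*x)$, as required.

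Now let $B$ be one-sided, and work inside the completion of $A$. Let $\widetilde N$ be the closed subalgebra generated by the self-adjoint space $C_1\lad N$. It lies in the completion of $\widetilde B$, and it is left invariant under $\widetilde B$ by \eqref{eq.transfer} and the multiplicativity of the maps $\alpha_v$. So $\widetilde N$ is the closure of a left coideal $L\subseteq\widetilde B$.

Since $1\in C_0C_1\subseteq B$ and $\alpha_u$ is multiplicative, we have $C_0\lad\widetilde N=N$. Hence $K=C_0\lad L\subseteq B$ is dense in $N$, and it is a left coideal by \eqref{eq.yd}. Each map $x\mapsto x_z$ is continuous and sends $K$ into the finite-dimensional space $K\cap C_z$. It therefore sends $N$ into $K$, as required.

These arguments used only the way the subspaces $C_z$ multiply and are permuted by the involution, so they apply to $B^{\rm cop}$ too. If $N$ is bi-invariant, the $*$-algebra $N\cap B=\rker(\pi)$ is thus both a left and a right coideal. It is then a CQG subalgebra, so $\pi$ is normal. The converse was recalled in \S\ref{subse.normal}. The last assertion follows from Lemma~\ref{lem.normal}.
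\end{proof}

Taking $B=A$, and using Lemma~\ref{lem.normal} and \S\ref{subse.free}, we obtain:

\begin{corollary}
The bi-invariant closed subalgebras of $C^*_r(A_u(Q))$, and of $L^\infty(A_u(Q))$, are $\bC$ and the closures of $\bigoplus_{k\in d\bZ}A_k$ for $d\ge0$.\qed
\end{corollary}

\begin{remark}\label{rem.sharp}
Closedness cannot be omitted: if $I$ is the commutator ideal of $P$, then $\bC+I$ is a bi-invariant $*$-subalgebra different from $\bC$ and $P$. Nor can the exceptions in (a) simply be dropped. For $Q=I_2$, the algebra $B_{01}$ is the commutative algebra of representative functions on $SO(3)$ \cite{Ba}, so its adjoint actions are trivial.
\end{remark}

We turn to Theorem~\ref{th.space}. From now on $Q=I_n$ and $P\subseteq B\subseteq A$. Then $h$ is a trace, $S^2=\id$, and $(v_{ij}^*)$ is unitary for every unitary corepresentation $v$. Both adjoint actions on $L^2(A)$ respect the involution and preserve $\bC1$ and each $\cH_k$. The automorphism $u_{ij}\mapsto u_{ij}^*$ exchanges the two letters, and the isomorphism $A\cong A^{\rm cop}$, $u_{ij}\mapsto u_{ji}$, exchanges the two actions.

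Put $\cH=L^2(B)\ominus\bC1$, and fix a bounded self-adjoint operator $T$ on $\cH$ commuting with both adjoint actions of $B$. We must show that $T$ is scalar on each $\cH_k\subseteq\cH$.

A word is \emph{primitive} if it is not a proper power. The next lemma is a matrix version of averaging over a cyclic subgroup, a device used for groups in \cite{AJ2}. In a free group, conjugation by $g$ fixes all powers of $g$. Here only the first power survives, and this is the source of irreducibility.

\begin{lemma}\label{lem.fixed}
If $v$ is a primitive word of $B$ of type $00$ or $11$, then $T$ acts on $C_v$ by a scalar $\tau(v)$.
\end{lemma}

\begin{proof}
By symmetry let $v$ have type $00$. Let $d\ge2$ be its dimension, and define a unitary $W$ on $\cH^{\oplus d}$ by
\[
(W\xi)_i=\sum_jv_{ij}\lad\xi_j=\sum_{j,k}v_{ik}\,\xi_j\,v_{jk}^* .
\]
It fixes each column of the matrix $v$. We claim that the columns span all fixed vectors. Let $W\xi=\xi$, and let $\Sigma$ be the set of words at which $\xi$ has a non-zero component.

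If $z$ has type $01$, then $W^k$ maps $C_z^{\oplus d}$ into $C_{v^kz\bar v^k}^{\oplus d}$. So $\langle\xi,\zeta\rangle=\langle\xi,W^k\zeta\rangle\to0$ for $\zeta\in C_z^{\oplus d}$, and $z\notin\Sigma$. Using $W^*$ instead excludes type $10$.

Each $z'\in\Sigma$ is a summand of $v\otimes z\otimes\bar v$ for some $z\in\Sigma$. Since $z'$ does not have type $01$, \eqref{eq.fusion} leaves two possibilities:
\[
z,z'\text{ have type }00\text{ and }vz=z'v,\qquad\text{or}\qquad z,z'\text{ have type }11\text{ and }z\bar v=\bar vz' .
\]
In the first case, iteration shows that $v^k$ is a prefix of $z'v^k$ for every $k$. So the infinite word $vvv\cdots$ equals $z'vvv\cdots$, and primitivity forces $z'$ to be a power of $v$. In the second case, taking duals shows that $z'$ is a power of $\bar v$. In both cases $z=z'$. Thus each component of $\xi$ is fixed by the compression of $W$ to its own block, and hence by the unitary $W$ itself. We may therefore assume that all $\xi_i$ lie in $C_{v^m}$, or all in $C_{\bar v^m}$, for one $m\ge1$. The equation $W\xi=\xi$ reads
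\begin{equation}\label{eq.zeta}
\zeta_k:=\sum_iv_{ik}^*\xi_i=\sum_j\xi_jv_{jk}^*\qquad(1\le k\le d).
\end{equation}

For $\bar v^m$, this is an identity in $C_{\bar v^{m+1}}\cong C_{\bar v}^{\otimes(m+1)}$. Since the $v_{jk}^*$ are linearly independent, each $\xi_j$ lies in $\operatorname{span}_i\{v_{ik}^*\}\otimes C_{\bar v}^{\otimes(m-1)}$. This holds for both $k=1$ and $k=2$, so $\xi=0$.

For $v^m$, we have $\zeta_k\in C_{\bar v}C_{v^m}\cap C_{v^m}C_{\bar v}$. Apart from $v^{m-1}$, the words in the first product have type $10$ and those in the second have type $01$. So $\zeta_k\in C_{v^{m-1}}$. Solving \eqref{eq.zeta} for $\xi$ in two ways gives
\[
\xi_i=\sum_kv_{ik}\zeta_k=\sum_k\zeta_kv_{ik}\qquad(1\le i\le d).
\]
If $m\ge2$, the preceding argument with rows in place of columns gives $\zeta_k=0$ for all $k$. If $m=1$, the $\zeta_k$ are scalars and $\xi$ is a combination of columns. This proves the claim.

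Since $T^{\oplus d}$ commutes with $W$, the matrix $(Tv_{ij})$ equals $vX$ for a scalar matrix $X$. The right adjoint action gives likewise $(Tv_{ij})=X'v$. The $v_{ij}$ are linearly independent, so $X=X'$ is a multiple of the identity.
\end{proof}

Below we use that, for any unitary corepresentation $w$ of $A$ and any $\xi\in L^2(A)$,
\begin{equation}\label{eq.inv}
\xi=\sum_iw_{i1}^*\lad(w_{i1}\lad\xi).
\end{equation}

\begin{lemma}\label{lem.01}
If $z$ is a word of $B$ of type $01$ or $10$, then $T$ acts on $C_z$ by a scalar $\tau(z)$.
\end{lemma}

\begin{proof}
By symmetry let $z$ have type $01$. For $m\ge|z|$ put $t=0^m1^{m+2}0$, which has degree $-1$, and $v_m=z\,\bar t\,10\,t$. This is a word of $B$ of type $00$. It is primitive because it has a unique longest run of $1$'s. Also $C_zC_{\bar t}C_{10}C_t=C_{v_m}$.

Let $x\in C_z$ and $f\in C_t$, and let $a=\sum c_{ij}u_{ij}$, where $(c_{ij})$ is a scalar matrix of trace zero. Then $af\in P$, and
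\[
af\lad x=\sum_{i,j,k}c_{ij}\,u_{ik}f_1\,x\,S(f_2)u_{jk}^* .
\]
We move $u_{ik}f_1$ to the right end by means of the identity $by=(yb_1)\rad S(b_2)$, valid because $S^2=\id$:
\[
af\lad x=\sum_{k,l}\Bigl(x\,S(f_3)\Bigl(\sum_{i,j}c_{ij}u_{jk}^*u_{il}\Bigr)f_1\Bigr)\rad S(u_{lk}f_2).
\]
The inner sum has Haar state $0$ by \eqref{eq.orth}, so it lies in $C_{10}$. Hence $af\lad x\in C_{v_m}\rad P$, and $T$ multiplies this vector by $\tau(v_m)$. In other words, $\xi=Tx-\tau(v_m)x$ satisfies $af\lad\xi=0$.

Put $\zeta=f\lad\xi$. Since $(c_{ij})$ was any traceless matrix, $u_{ij}\lad\zeta=\delta_{ij}\zeta'$ for some vector $\zeta'$. Unitarity of $u$ gives $u_{kl}^*\lad\zeta'=\delta_{kl}\zeta$. Therefore $b\lad\zeta=\varepsilon(b)\zeta$ for all $b\in B_{10}$.

Given $y\in A$, let $b$ be a diagonal entry of the unitary matrix of a large power of $10$. It acts as a contraction fixing $\zeta$, and by Lemma~\ref{lem.pp}, $b\lad y$ is supported on $e$ and words of type $10$. Letting $y\to\zeta$, and using $\zeta\perp1$, we find that $\zeta$ is supported on words of type $10$.

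By \eqref{eq.inv} with $w=t$, the vector $\xi$ is now supported on words $\bar tz't$ with $z'$ of type $10$. So $Tx$ and $\tau(v_m)x$ have the same components at all words of length at most $m$. This holds for all $m\ge|z|$ and all $x\in C_z$. Hence $\tau(v_m)$ does not depend on $m$, and $T$ acts on $C_z$ by this scalar.
\end{proof}

\begin{lemma}\label{lem.deg}
For words $00y11$ of $B$, the scalar $\tau(00y11)$ depends only on $\deg y$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the Hopf $*$-morphism $u_{ij}\mapsto\delta_{ij}g_i$ from $A$ onto the group algebra of the free group on $g_1,\dots,g_n$. The space $\gamma(C_z)$ is supported on group elements of length at most $|z|$.

For a word $z$, let $\omega_z$ be the monomial obtained by replacing each $0$ by $u_{11}$ and each $1$ by $u_{22}^*$. Then $\gamma(\omega_z)$ is a group element of length $|z|$. Let $V_z$ be the left coideal spanned by the monomials obtained by replacing each $0$ by any $u_{i1}$ and each $1$ by any $u_{i2}^*$. Every $x\in V_z$ satisfies $(\id\otimes\gamma)\Delta(x)=x\otimes\gamma(\omega_z)$, and so does each of its components. The components at words shorter than $z$ must then vanish, so $V_z\subseteq C_z$.

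Let $ab$ be a word of $B$ of type $01$, with $a$ and $b$ non-empty. Let $t$ be a word that begins with the last letter of $a$ and has $\deg t=\deg b$. We claim that
\begin{equation}\label{eq.move}
\tau(ab)=\tau(\bar tbat),
\end{equation}
where both sides are defined by Lemma~\ref{lem.01}. By \eqref{eq.rot}, $\omega_{ba}=\omega_b\omega_a\in A_{\deg b}\lad V_{ab}$. So $x=\omega_{\bar t}\lad\omega_{ba}$ lies in $P\lad C_{ab}$, and $Tx=\tau(ab)x$. The words $a$ and $\bar t$ end in different letters, so
\[
\gamma(x)=\gamma(\omega_{\bar tba})\,\gamma(\omega_{\bar t})^{-1}
\]
has length $|\bar tbat|$. Now $x\in C_{\bar t}C_{ba}C_t$, and all words in this product other than $\bar tbat$ are shorter. Hence $x$ is not orthogonal to $C_{\bar tbat}$. Since $T$ is self-adjoint, \eqref{eq.move} follows.

Let $\sigma$ be the last letter of $a$, and now choose $t$ beginning with $\sigma$ and with $\deg t=\deg(\bar\sigma b)$. Applying \eqref{eq.move} to the triples $(a\sigma,\bar\sigma b,t)$ and $(a,b,\sigma t)$ gives
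\[
\tau(a\sigma\bar\sigma b)=\tau(\bar t\bar\sigma ba\sigma t)=\tau(ab).
\]
So in $00y11$ we may replace a non-final block $001$ by $0$, or $110$ by $1$, without changing $\tau$. If $y$ contains both letters, it begins with $0^j1$ for some $j\ge1$, with $1^j0$ for some $j\ge2$, or with $10$. In each case one such replacement produces a word $00y'11$ of the same degree with $|y'|=|y|-2$. We eventually reach a $y$ that is a power of one letter, and such a word is determined by its degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.space}]
Let $\tau_k$ be the common value in Lemma~\ref{lem.deg} for degree $k$, and let $x\in B\cap\cH_k$. By Lemma~\ref{lem.pp}, if $p$ is a large power of $01$, then $C_p\lad x$ is supported on words of type $01$; there is no constant term because $x\perp1$. Put $w=001110\otimes p$, a word of $P$. Then $C_w\lad x$ is supported on words $00y11$ of degree $k$. So $C_w\lad(Tx-\tau_kx)=0$, and \eqref{eq.inv} gives $Tx=\tau_kx$.

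The commutant of the two actions on $\cH$ thus consists of the operators that are scalar on each $\cH_k\subseteq\cH$. These spaces are therefore irreducible and pairwise inequivalent. They are infinite-dimensional, so none is equivalent to $\bC1$.
\end{proof}

Two cases remain open. The algebra $B_{01}$ has the fusion rules of $SO(3)$ for every $n$, so by Remark~\ref{rem.sharp} no criterion stated in terms of fusion rules alone can cover it.

\begin{question}
Does Theorem~\ref{th.alg} hold for $B_{01}$ and $B_{10}$ when $n\ge3$?
\end{question}

Our proof of Theorem~\ref{th.space} uses the unitarity of $W$, which is lost when $h$ is not a trace.

\begin{question}
What are the bi-invariant closed subspaces of $L^2(P_u(Q))$ when $Q$ is not a scalar matrix?
\end{question}

\end{document}
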